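\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amscd,amsthm,amssymb,mathrsfs,enumitem,mathptmx}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rK}{\mathrm{K}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
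\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{questionintro}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{{\bf Algebraic suspensions via Hensel's lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok, Dubouloz and {\O}stv{\ae}r that a smooth family over $\A^n$ which is an $\aone$-weak equivalence away from the origin is the $n$-fold $\pone$-suspension of its pointed central fiber. The geometric input consists of \'etale coordinates, Hensel's lemma and a straight-line homotopy; neither homotopy purity nor the localization theorem is invoked. The base scheme is arbitrary, the family need not have a section, and the same argument allows singular degeneration loci.
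\end{abstract}

\section*{Introduction}
How much of the homotopy type of a family is determined by one fiber? For a submersion of manifolds, the starting point is that a suitable neighborhood of a fiber is a product. A smooth morphism of schemes usually has no such neighborhoods. Nevertheless, Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} computed the $\aone$-homotopy type of a smooth family over affine space with a single degenerate fiber, and thereby realized $\pone$-suspensions by smooth schemes. Their substitute for a tubular neighborhood is the homotopy purity theorem of Morel and Voevodsky \cite{MV}. This note is organized around the following question.

\begin{questionintro}
Can a smooth family be compared directly with the constant family that has the same special fiber?
\end{questionintro}

It can: after the part away from the special fiber has been collapsed, both families map to one sheaf, and locally the fibers of the two maps are cosets of modules. This yields the main theorem of \cite{ADO} (Theorem~2, or Theorem~3.2.1, in the numbering of the arXiv version, which we use throughout). The statement there assumes that $\pi$ has a section $s$ and takes $x=s(0)$.

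\begin{thmintro}[See Theorem~\ref{thm:main}]
\label{thmintro:main}
Let $B$ be any scheme, let $\pi:\fX\to\A^n_B$ be smooth, and let $x$ be a $B$-point of $\fX_0=\pi^{-1}(0)$. If $\pi^{-1}(\A^n\setminus 0)\to\A^n\setminus 0$ is an $\aone$-weak equivalence of $B$-spaces, then there is a canonical pointed $\aone$-weak equivalence
\[
(\fX,x)\sim(\pone)^{\wedge n}\wedge(\fX_0,x).
\]
\end{thmintro}

\begin{remintro}
The proof is the following chain of explicit morphisms of sheaves of sets, where $U=\A^n\setminus 0$:
\[
\fX\longrightarrow\rC(\fX)\longrightarrow\rJ(\fX_0)\longleftarrow\rC(\A^n\times\fX_0)\longrightarrow(\A^n/U)\wedge\fX_0 .
\]
Here $\rC$ collapses the part of a family lying over $U$ onto $U$, and a section of $\rJ(\fX_0)$ consists of $n$ functions together with a map from their common zero scheme to $\fX_0$. The outer arrows are weak equivalences by left properness. The inner arrows are two instances of one map, reduction modulo an ideal. Hensel's lemma shows that this map is locally pulled back from $R^d\to(R/I)^d$, whose fibers contract along straight lines.
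\end{remintro}

\begin{remintro}
The proof in \cite{ADO} applies homotopy purity to two pairs, uses its functoriality, and passes through a cofiber sequence of Thom spaces with compatible trivializations. Purity over a general base is obtained there from the proof of \cite[Theorem 3.23]{HoyoisSix} and a study of deformation to the normal cone by affine blow-ups. Our proof of Theorem~\ref{thmintro:main} uses none of this.

The closest earlier argument is the proof of the Morel--Voevodsky gluing (or localization) theorem \cite[\S3 Theorem 2.21]{MV}. The fact that the inner arrows above are weak equivalences is the central case of that theorem, and the use of \'etale coordinates, Hensel's lemma and a linear homotopy to prove it is due to Morel and Voevodsky. The left half of our chain is deduced from the gluing theorem in \cite[Remark 3.1.2]{ADO}, and is applied to families with contractible fibers in \cite[\S1]{DMO}.

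We do not quote that case of the gluing theorem; we give it a more direct proof. The usual argument fixes a partial section of the family, attaches an auxiliary presheaf to it, shows that this presheaf is invariant under \'etale neighborhoods of the partial section, and contracts it. It then changes the base to treat every section of the target. The last step is delicate, and recent accounts handle it by admitting non-smooth schemes to the site; see \cite[Theorem 2 and Corollary 5]{HoyoisLoc} and the introduction of \cite{Magen}. The shortcut here is that the reduction map itself is linear for affine space and compatible with \'etale pullback. No partial section is chosen, and neither the base nor the site changes.
\end{remintro}

The proof of Theorem~\ref{thmintro:main} is complete at the end of Section~\ref{ss:affinespace}. The rest of the note recovers its companion statements. Section~\ref{ss:thom} proves the cofiber sequence of \cite[Theorem 3.1.1]{ADO} by the same method, which along the way gives a proof of homotopy purity without blow-ups or deformation spaces. Section~\ref{s:applications} treats the geometric models of \cite[Theorem 4.1.1 and Corollary 4.1.6]{ADO}.

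\begin{thmintro}[See Theorem~\ref{thm:deformation} and Corollary~\ref{cor:models}]
Let $X$ be a pointed smooth $B$-scheme. The deformation space of a closed immersion of $X$ into an $\aone$-contractible smooth $B$-scheme is a model of $\pone\wedge X$. If $B$ and $X$ are affine, then every iterated $\pone$-suspension of $X$ has a smooth affine model.
\end{thmintro}

We prove the last assertion more generally over quasi-compact quasi-separated (qcqs) bases with the resolution property. The introduction of \cite{ADO} announces it over all qcqs bases. We do not claim that extension; Remark~\ref{rem:qcqs} shows that the embedding used for it need not exist.

\section{Preliminaries and conventions}
Throughout, $B$ is an arbitrary scheme. Affine spaces and unadorned products are taken over $B$. Smooth schemes are not assumed separated or quasi-compact.

\subsection{Sheaves and stalks}
A \emph{sheaf} is a Nisnevich sheaf of sets on the category of smooth $B$-schemes, and quotients and pushouts are formed in sheaves. A \emph{weak equivalence} is an $\aone$-weak equivalence over $B$, defined as in \cite[Appendix C]{HoyoisQuad}; this is also the convention of \cite{ADO}. We use the following formal properties.
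\begin{enumerate}[label=(H\arabic*),noitemsep,topsep=2pt]
\item The projections $\aone\times\sE\to\sE$ are weak equivalences. Weak equivalences are stable under finite products, smash products and homotopy colimits.
\item The pushout of a weak equivalence along a monomorphism is a weak equivalence (left properness). In particular, collapsing an $\aone$-contractible subsheaf is a weak equivalence.
\item The target of an epimorphism of sheaves is the homotopy colimit of its \v{C}ech nerve. This holds in any $\infty$-topos \cite[\S6.2.3 and Proposition 7.2.1.14]{HTT}.
\end{enumerate}

A \emph{test ring} is the henselization $R$ of a local ring of a smooth $B$-scheme. The stalk functors $\sE\mapsto\sE(R)$ at test rings preserve colimits and finite limits. Together they detect isomorphisms, epimorphisms and equality of morphisms; see \cite[Appendix A]{BH} for general $B$. We apply stalks only to sheaves of sets, so hypercompleteness plays no role.

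We need two facts from algebraic geometry. First, a smooth $W$-scheme is covered by open subschemes that admit an \'etale $W$-morphism to some $\A^d_W$ \cite[Tag 054L]{Stacks}. The second is the following form of Hensel's lemma.

\begin{lem}
\label{lem:hensel}
Let $I$ be a proper ideal in a henselian local ring $R$, let $P\to Q$ be \'etale, and let $q:\Spec R\to Q$ be a morphism. Every lift of $q|_{\Spec R/I}$ to $P$ extends uniquely to a lift of $q$.
\end{lem}

\begin{proof}
The rings $R$ and $R/I$ are henselian with the same residue field. Over either ring, lifts correspond bijectively to lifts over that field \cite[Tag 04GG]{Stacks}.
\end{proof}

\subsection{Shrinkable morphisms}
We borrow a term from Dold \cite{Dold}. The lemma below is the familiar argument that a torsor under a vector bundle is a weak equivalence.

\begin{defn}
A morphism of sheaves $p:\sE\to\sG$ is \emph{shrinkable} if it has a section $e$ and there is a homotopy $\aone\times\sE\to\sE$ over $\sG$ from $ep$ to the identity. It is \emph{locally shrinkable} if its pullbacks along some jointly epimorphic family of morphisms of sheaves $\sG_\alpha\to\sG$ are shrinkable.
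\end{defn}

Both properties are stable under pullback. The second can be checked after pullback along a jointly epimorphic family.

\begin{lem}
\label{lem:shrink}
A locally shrinkable morphism is a weak equivalence.
\end{lem}

\begin{proof}
A shrinkable morphism is an $\aone$-homotopy equivalence. In general, let $\sG_\bullet$ be the \v{C}ech nerve of $\coprod\sG_\alpha\to\sG$. The map $\sE\times_{\sG}\sG_\bullet\to\sG_\bullet$ is shrinkable in each degree, and its homotopy colimit is $p$ by (H3). Now apply (H1).
\end{proof}

\begin{ex}
\label{ex:segments}
Suppose that $p:\sE\to\sG$ is an epimorphism and that there is a morphism $h:\aone\times(\sE\times_{\sG}\sE)\to\sE$ over $\sG$ with $h(0,a,b)=a$ and $h(1,a,b)=b$. Then $p$ is locally shrinkable. Indeed, its pullback along itself has the diagonal as a section, with homotopy $(t,a,b)\mapsto(a,h(t,a,b))$.
\end{ex}

\section{Gluing revisited}
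In this section $W$ is a smooth $B$-scheme, $Z\subset W$ is any closed subscheme, and $U=W\setminus Z$. For a $W$-scheme $P$, we write $P_Z$ and $P_U$ for its restrictions. We show that once $P_U$ is collapsed onto $U$, the homotopy type of a smooth $W$-scheme $P$ depends only on $P_Z$.

\subsection{The reduction map: construction}

\begin{construction}
For a smooth $W$-scheme $P$, set
\[
\rC(P)=P\sqcup_{P_U}U .
\]
For a smooth $Z$-scheme $F$, let $\rJ(F)$ be the sheaf
\[
T\longmapsto\{(w,\sigma)\mid w\in W(T),\ \sigma\in\Hom_Z(T\times_{w,W}Z,\,F)\}.
\]
The sheaf condition is \'etale descent for morphisms of schemes. Restricting a morphism $T\to P$ to $T\times_WZ$ defines a map $P\to\rJ(P_Z)$. If $w$ factors through $U$, then $T\times_WZ$ is empty and there is exactly one $\sigma$. We therefore obtain the \emph{reduction map}
\[
\rho_P:\rC(P)\longrightarrow\rJ(P_Z),
\]
a morphism of sheaves over $W$ that is natural in $P$.
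\end{construction}

Let $R$ be a test ring, let $w\in W(R)$, and let $I\subset R$ be the ideal of $w^{-1}(Z)$. If $I=R$, that is, if $w\in U(R)$, then $\rC(P)(R)$ and $\rJ(P_Z)(R)$ each have exactly one element over $w$. If $I\neq R$, then the part of the stalk of $\rho_P$ lying over $w$ is the restriction map
\begin{equation}
\label{eq:stalk}
\Hom_W(\Spec R,P)\longrightarrow\Hom_W(\Spec R/I,P).
\end{equation}
These descriptions hold because stalks preserve pushouts and the morphisms $P\to W\to B$ are locally of finite presentation.

\subsection{The reduction map: local structure}

\begin{prop}
\label{prop:reduction}
For every smooth $W$-scheme $P$, the map $\rho_P$ is locally shrinkable, and hence a weak equivalence.
\end{prop}

\begin{proof}
\emph{Step 1: affine space.} Let $P=\A^d_W$. On stalks over $w$, the maps $P\to\rC(P)\to\rJ(P_Z)$ are
\[
R^d\longrightarrow 0\longrightarrow 0\quad\text{if }I=R,\qquad\qquad
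R^d\stackrel{=}{\longrightarrow}R^d\longrightarrow(R/I)^d\quad\text{if }I\neq R .
\]
These are surjections of $R$-modules. So the fiberwise addition and scalar multiplication of $\A^d_W$ descend to its quotient sheaves $\rC(P)$ and $\rJ(P_Z)$, and $\rho_P$ is a linear epimorphism. Example~\ref{ex:segments} applies with $h(t,a,b)=(1-t)a+tb$.

\emph{Step 2: \'etale morphisms.} If $P\to Q$ is an \'etale morphism of smooth $W$-schemes, then the square
\[
\begin{CD}
\rC(P) @>>> \rC(Q)\\
@V{\rho_P}VV @VV{\rho_Q}V\\
\rJ(P_Z) @>>> \rJ(Q_Z)
\end{CD}
\]
is cartesian. We check this on stalks over $w$. If $I=R$, all four corners are points. If $I\neq R$, then by \eqref{eq:stalk} the assertion is Lemma~\ref{lem:hensel}.

\emph{Step 3: the general case.} Let $V$ run through the open subschemes of $P$ that admit an \'etale $W$-morphism to some $\A^d_W$. The maps $\rJ(V_Z)\to\rJ(P_Z)$ are jointly epimorphic: the ring $R/I$ is local or zero, so any morphism $\Spec R/I\to P$ factors through some $V$. By Step~2, the pullback of $\rho_P$ to $\rJ(V_Z)$ is $\rho_V$, and $\rho_V$ is also a pullback of $\rho_{\A^d_W}$. The latter is locally shrinkable by Step~1. Hence so is $\rho_P$, and Lemma~\ref{lem:shrink} applies.
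\end{proof}

\section{$\aone$-homotopy types of degenerating families}
We now apply Proposition~\ref{prop:reduction} twice, once to a given family and once to a constant family.

\subsection{Families that are constant along the degeneration locus}

\begin{thm}
\label{thm:constant}
Let $W$ be an $\aone$-contractible smooth $B$-scheme and let $Z\subset W$ be a closed subscheme with complement $U$. Let $\fX\to W$ be a smooth morphism such that $\fX_U\to U$ is a weak equivalence. Suppose given a pointed smooth $B$-scheme $(F,x)$ and a $Z$-isomorphism $\fX_Z\cong Z\times F$. Then there are canonical weak equivalences
\[
\fX\longrightarrow\rC(\fX)\longrightarrow\rJ(Z\times F)\longleftarrow\rC(W\times F)\longrightarrow(W/U)\wedge F .
\]
If $z\in Z(B)$ and the first four terms are pointed by $(z,x)$, then all four maps are pointed.
\end{thm}

\begin{proof}
The first map is the pushout of $\fX_U\to U$ along the monomorphism $\fX_U\to\fX$, so it is a weak equivalence by (H2). The next two are the reduction maps of $\fX$ and $W\times F$, which are weak equivalences by Proposition~\ref{prop:reduction}.

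The section $w\mapsto(w,x)$ embeds $W$ in $\rC(W\times F)$ as a subsheaf containing $U$. Collapsing this subsheaf is a weak equivalence by (H2), and the quotient is
\[
(W\times F)/(U\times F\,\cup\,W\times x)=(W/U)\wedge F .
\]
This is the fourth map. It sends $(z,x)$ to the base-point, and the other three maps preserve $(z,x)$ by construction.
\end{proof}

\subsection{A special case: one degenerate fiber over affine space}
\label{ss:affinespace}

\begin{thm}
\label{thm:main}
Let $\pi:\fX\to\A^n_B$ be smooth, put $U=\A^n\setminus 0$, and let $x\in\fX_0(B)$. If $\fX_U\to U$ is a weak equivalence, then there is a pointed weak equivalence
\[
(\fX,x)\sim(\pone)^{\wedge n}\wedge(\fX_0,x),
\]
natural for pointed morphisms of such families over $\A^n_B$. In particular, this holds with $x=s(0)$ if $\pi$ has a section $s$ such that $s|_U:U\to\fX_U$ is a weak equivalence.
\end{thm}

\begin{proof}
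Apply Theorem~\ref{thm:constant} with $W=\A^n$, with $Z$ the zero section, and with $F=\fX_0$. It remains to recall the standard identification of $\A^n/U$. The loci where one coordinate is invertible cover $U$, so $\A^n/U=(\aone/\gm)^{\wedge n}$. Moreover, $\aone/\gm=\pone/(\pone\setminus 0)$, and the map from $(\pone,\infty)$ to this quotient is a weak equivalence by (H2). For the last sentence, note that $\pi|_U$ is a left inverse of $s|_U$.
\end{proof}

\subsection{A complement: Thom spaces}
\label{ss:thom}
If $Z$ is smooth, one can drop the assumption that $\fX_Z$ is a product and describe $\fX$ by Thom spaces, as in \cite[Theorem 3.1.1]{ADO}. The three steps of Proposition~\ref{prop:reduction} prove this as well, provided the reduction map also records first-order information. The sheaf used for this is modeled on the normal framings of \cite{EHKSY} and on the pairs $(I,\omega)$ in the theory of Euler class groups (see \cite{AF}).

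A \emph{smooth pair} is a closed immersion $X\subset Y$ of smooth $B$-schemes. Every point of $X$ then has an open neighborhood $V\subset Y$ with an \'etale morphism $V\to\A^d\times\A^c$ under which $X\cap V$ is the preimage of $\A^d\times 0$ \cite[17.12.2]{EGA}; we call such a $V$ a \emph{chart}. Preimages are always scheme-theoretic. We write $\sI$ for the ideal of $X$, $\sM=\sI/\sI^2$ for the conormal sheaf, $N_{X/Y}=\Spec_X\Sym\sM$ for the normal bundle, and $\Th(N_{X/Y})=N_{X/Y}/(N_{X/Y}\setminus X)$.

\begin{construction}
Let $\rK(X,\sM)(T)$ be the set of triples $(I,\sigma,\omega)$, where $I\subset\sO_T$ is a quasi-coherent ideal of finite type, $\sigma$ is a $B$-morphism from the zero scheme of $I$ to $X$, and $\omega:\sigma^*\sM\to I/I^2$ is a surjection. Restriction along $T'\to T$ replaces $I$ by $I\sO_{T'}$, with the induced $\sigma$ and $\omega$. This is a sheaf by \'etale descent, pointed by the unique triple with $I=\sO_T$. A morphism $y:T\to Y$ determines a triple, with $I=\sI\sO_T$ and with $\sigma$ and $\omega$ induced by $y$. This defines
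\[
\kappa:Y/(Y\setminus X)\longrightarrow\rK(X,\sM).
\]
The map $\kappa$ is natural for morphisms of smooth pairs $f:(X'\subset Y')\to(X\subset Y)$ with $X'=f^{-1}(X)$, since $f^*\sM\to\sM'$ is then surjective.
\end{construction}

The stalk of $\rK(X,\sM)$ at a test ring $R$ is the set of such triples over $R$, since the data spread out to an \'etale neighborhood, uniquely up to shrinking it. The stalk of $Y/(Y\setminus X)$ consists of the base-point and those $y\in Y(R)$ with $\sI R\neq R$. In particular, only the base-point maps to the base-point under $\kappa$.

\begin{prop}[Homotopy purity; cf.\ {\cite[\S3 Theorem 2.23]{MV}}]
\label{prop:purity}
For every smooth pair, $\kappa$ is locally shrinkable. Consequently there are weak equivalences
\[
Y/(Y\setminus X)\longrightarrow\rK(X,\sM)\longleftarrow\Th(N_{X/Y}),
\]
natural for the morphisms of pairs just described.
\end{prop}

\begin{proof}
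The zero section of $N_{X/Y}$ also has conormal sheaf $\sM$, so the second assertion follows from the first. Write $\sQ=Y/(Y\setminus X)$ and $\rK=\rK(X,\sM)$.

\emph{Step 1.} Let $Y=\A^d\times\A^c$ and $X=\A^d\times 0$. An element of $\rK(R)$ other than the base-point consists of a finitely generated proper ideal $I$, an element of $(R/I)^d$, and $c$ generators of $I/I^2$. By Nakayama's lemma, any lifts of these generators generate $I$. The fiber of $\kappa$ over this element is therefore a coset of $I^{\oplus d}\oplus(I^2)^{\oplus c}$ in $R^{d+c}$. In particular, $\kappa$ is an epimorphism.

Let $\mathscr{A}\subset\aone\times Y\times Y$ be the subsheaf of those $(t,a,b)$ for which $a$, $b$ and $(1-t)a+tb$ have the same image in $\rK$. Consider the evident map
\[
\mathscr{A}\sqcup\aone\longrightarrow\aone\times(\sQ\times_{\rK}\sQ),
\]
given on the second summand by $t\mapsto(t,*,*)$. Cosets are closed under affine combinations, so on stalks every element not of the form $(t,*,*)$ has exactly one preimage. Thus the map is an epimorphism. Now define $\mathscr{A}\sqcup\aone\to\sQ$ by $(1-t)a+tb$ on the first summand and by $*$ on the second. This sends every preimage of $(t,*,*)$ to $*$, so it descends to a morphism $h$ as in Example~\ref{ex:segments}.

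\emph{Step 2.} Let $f:Y'\to Y$ be \'etale and put $X'=f^{-1}(X)$, so that $\sM'=f^*\sM$. Let $y\in Y(R)$ have triple $(I,\sigma,\omega)$ with $I\neq R$. Lifting this triple to $\rK(X',\sM')$ amounts to lifting $\sigma$ to $Y'$. By Lemma~\ref{lem:hensel}, this amounts to lifting $y$. So the map $\kappa$ for $X'\subset Y'$ is the pullback of the map $\kappa$ for $X\subset Y$.

\emph{Step 3.} As $V$ runs through the charts, including the empty one, the sheaves $\rK(X\cap V,\sM|_{X\cap V})$ cover $\rK$, because $R/I$ is local or zero. Over each of them, $\kappa$ is a pullback of the map in Step~1, by two applications of Step~2.
\end{proof}

\begin{cor}
Let $Z\subset W$ be a smooth pair with $(W,w)$ pointed and $\aone$-contractible, and put $U=W\setminus Z$. Let $\pi:\fX\to W$ be a smooth morphism with a section $s$, and suppose that $\fX_U\to U$ is a weak equivalence. Then there is a cofiber sequence
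\[
\Th(N_{Z/W})\longrightarrow\Th(N_{\fX_Z/\fX})\longrightarrow(\fX,s(w)),
\]
whose first map is induced by $s$ and split by $\pi$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:purity} identifies the first map and its retraction with the maps $W/U\rightleftarrows\fX/\fX_U$ induced by $s$ and $\pi$. The cofiber of this split monomorphism is $\fX/(\fX_U\cup s(W))=\rC(\fX)/s(W)$. Both maps in $\fX\to\rC(\fX)\to\rC(\fX)/s(W)$ are weak equivalences by (H2).
\end{proof}

\section{Examples and applications}
\label{s:applications}
The families in this section are those of \cite{ADO}, or small variations on them. Their homotopy types follow from Theorems~\ref{thm:constant} and~\ref{thm:main}; Proposition~\ref{prop:purity} is not needed.

\subsection{Smooth models of suspensions}
The deformation space of a smooth pair $X\subset Y$ with ideal $\sI$ is
\[
\rD(X,Y)=\Spec_Y\bigoplus_{m\in\mathbb{Z}}\sI^mt^{-m},\qquad\text{where }\sI^m=\sO_Y\text{ for }m\leq 0 .
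\]
It is affine over $Y$, and $t$ defines a morphism to $\aone$ whose restriction over $\gm$ is $Y\times\gm$. Its formation commutes with \'etale base change on $Y$. For the pair $\A^d\times 0\subset\A^d\times\A^c$, with coordinates $a_i$ and $b_j$, it is the affine space with coordinates $a_i$, $b_j/t$ and $t$. Using charts, we conclude that $\rD(X,Y)\to\aone$ is smooth and that its fiber over $0$, the spectrum of $\bigoplus_{m\geq0}\sI^m/\sI^{m+1}$, is $N_{X/Y}$. A base-point of $X$ points $\rD(X,Y)$ through the zero section of this fiber.

\begin{thm}
\label{thm:deformation}
If $X\subset Y$ is a smooth pair with $X$ pointed and $Y$ an $\aone$-contractible $B$-scheme, then there is a pointed weak equivalence $\rD(X,Y)\sim\pone\wedge X$.
\end{thm}

\begin{proof}
The projection $Y\times\gm\to\gm$ is a weak equivalence by (H1), so Theorem~\ref{thm:main} gives $\rD(X,Y)\sim\pone\wedge N_{X/Y}$. The projection $N_{X/Y}\to X$ is pointed and shrinkable.
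\end{proof}

A qcqs scheme has the \emph{resolution property} if every quasi-coherent module of finite type on it is a quotient of a finite locally free module. Affine schemes have this property.

\begin{cor}
\label{cor:models}
Let $X$ be a pointed smooth $B$-scheme and let $i\geq 0$. In each of the following cases, $(\pone)^{\wedge i}\wedge X$ is weakly equivalent to a pointed scheme that is smooth and affine over $B$.
\begin{enumerate}[noitemsep,topsep=2pt]
\item The scheme $B$ is qcqs with the resolution property, and $X$ is affine over $B$.
\item The scheme $B$ is regular and affine, and $X$ is quasi-compact with affine diagonal.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, the $\sO_B$-algebra defining $X$ is generated by a quasi-coherent submodule of finite type, which is a quotient of a finite locally free module. So $X$ is a closed subscheme of a vector bundle $Y$ over $B$. Then $\rD(X,Y)$ is pointed, smooth and affine over $B$, and it is a model of $\pone\wedge X$. Induct on $i$.

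In the second case, $X$ is a regular Noetherian scheme with affine diagonal, so it has an ample family of line bundles \cite[Proposition 1.3]{BS}. By the Jouanolou--Thomason lemma \cite[Proposition 4.4]{Weibel}, there is then a torsor $\tilde X\to X$ under a vector bundle with $\tilde X$ affine. It is a weak equivalence by Lemma~\ref{lem:shrink}, and the base-point lifts because $B$ is affine. Apply the first case to $\tilde X$.
\end{proof}

\begin{rem}
\label{rem:qcqs}
The first case is stated without the resolution property in \cite[Theorem 4(1)]{ADO}. That statement rests on the proof of \cite[Proposition 4.1.2]{ADO}, which embeds $X$ in a vector bundle over $B$. Such an embedding need not exist, as the following example shows.

Let $S\subset\A^4_k$ be the union of two planes $S_1$ and $S_2$ meeting only at the origin $o$, where $k$ is a field. Let $B$ be $S$ with $o$ doubled. Let $g$ be the automorphism $u\mapsto u$, $v\mapsto uv$ of $A=k[u^{\pm1},v^{\pm1}]$. Glue two copies of $\sO_S\otimes_kA$ by the identity over $S_1\setminus o$ and by $g$ over $S_2\setminus o$. The spectrum of the resulting algebra is a pointed smooth scheme $X$, affine over $B$.

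A closed immersion of $X$ into a vector bundle would give a map from a finite locally free module to this algebra whose image generates it. At the two origins, the images would be finite-dimensional generating subspaces $L',L''\subset A$. The gluing isomorphism of the locally free module extends from each punctured plane $S_j\setminus o$ to $S_j$, and by density it remains compatible with the maps to $\sO_{S_j}\otimes_kA$. Evaluating at $o$ gives $L''=L'$ for $j=1$ and $L''=gL'$ for $j=2$. So $g$ preserves $L'$ and acts locally finitely on $A$. This contradicts $g^m(v)=u^mv$.

We do not know whether smooth affine models nevertheless exist over every qcqs base. The issue does not affect Theorem~\ref{thm:main} or Theorem~\ref{thm:deformation}.
\end{rem}

\subsection{Hypersurfaces}
We close with an example in which the degeneration locus may be singular.

\begin{ex}
Let $f:\A^N\to\aone$ be smooth along $X=f^{-1}(0)$, and assume that $X$ is pointed. Let $g_1,\dots,g_r$ be arbitrary functions on $W=\A^m$, with common zero scheme $Z$, and put
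\[
\fX=\Big\{\sum_{i=1}^r g_i(w)\,v_i=f(y)\Big\}\subset\A^m\times\A^r\times\A^N .
\]
The projection $\fX\to W$ is smooth by the Jacobian criterion. Where $g_i$ is invertible one can solve for $v_i$, so the projection is locally shrinkable over $W\setminus Z$. Its restriction to $Z$ is $Z\times\A^r\times X$. Theorem~\ref{thm:constant} therefore gives
\[
\fX\sim\big(\A^m/(\A^m\setminus Z)\big)\wedge X .
\]
For $r=m$ and $g_i=w_i^{e_i}$ with $e_i\geq1$, the right-hand side is $(\pone)^{\wedge m}\wedge X$. Taking all $e_i=1$, $N=1$ and $f=y(1-y)$ recovers the theorem of Asok, Doran and Fasel \cite[Theorem 2]{ADF} that the quadric $\sum_i w_iv_i=y(1-y)$ is a model of $(\pone)^{\wedge m}$.
\end{ex}

{\footnotesize
\begin{thebibliography}{EHKSY21}

\bibitem[ADF17]{ADF}
A.~Asok, B.~Doran and J.~Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. IMRN (2017), no.~6, 1890--1925.

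\bibitem[AD{\O}23]{ADO}
A.~Asok, A.~Dubouloz and P.~A.~{\O}stv{\ae}r, \emph{Geometric models for algebraic suspensions}, Int. Math. Res. Not. IMRN (2023), doi:10.1093/imrn/rnad094; arXiv:2112.08241.

\bibitem[AF22]{AF}
A.~Asok and J.~Fasel, \emph{Euler class groups and motivic stable cohomotopy}, with an appendix by M.~K.~Das, J. Eur. Math. Soc. \textbf{24} (2022), 2775--2822.

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BS03]{BS}
H.~Brenner and S.~Schr\"oer, \emph{Ample families, multihomogeneous spectra, and algebraization of formal schemes}, Pacific J. Math. \textbf{208} (2003), 209--230.

\bibitem[DM{\O}26]{DMO}
A.~Dubouloz, K.~K.~Madhavan Vijayalakshmi and P.~A.~{\O}stv{\ae}r, \emph{Relative $\aone$-contractibility of smooth schemes}, arXiv:2605.07638.

\bibitem[Dol63]{Dold}
A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

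\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[EHKSY21]{EHKSY}
E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. \textbf{9} (2021), 431--549.

\bibitem[Hoy14]{HoyoisQuad}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem[Hoy17]{HoyoisSix}
M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. \textbf{305} (2017), 197--279.

\bibitem[Hoy21]{HoyoisLoc}
M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. \textbf{157} (2021), 1--11; arXiv:1807.04253.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

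\bibitem[Mag26]{Magen}
R.~Magen, \emph{The localization theorem for the motivic homotopy theory of complex analytic stacks and other geometric settings}, arXiv:2605.14470.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky, \emph{$\aone$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wei89]{Weibel}
C.~A.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\end{thebibliography}}

\end{document}
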